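\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,a4,latexsym}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Defi}[Thm]{Definition}
\newenvironment{Bew}[1][Proof]{\par\noindent{\bf #1:}}{\hfill$\Box$\par\medskip}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\Sk}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\par\medskip\noindent(#1)}

\begin{document}

\title{Uniqueness and sharp convergence for a Markov jump process
approximation of the stochastic Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gugg and Duan approximated the periodic stochastic Burgers equation
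\begin{equation}\label{burg}
\partial_t\psi=\Delta\psi+\nabla\psi^2+\sqrt{\gamma\psi}\,\eta ,
\end{equation}
with $\eta$ a space-time white noise, by a jump process on $N$ cells with
about $l$ particles per cell. For $l\ge qN$ they obtained a solution as a
subsequential limit. We prove that (\ref{burg}) is well posed in law for
every finite initial measure and that, for nonzero data, the whole sequence
converges to its solution if and only if $l\to\infty$. We also find the limit
in every other regime with $Nl\to\infty$. For bounded solutions, uniqueness
holds for all locally Lipschitz fluxes, on the circle and on the line.
\end{abstract}

\section{Introduction}

Equation (\ref{burg}) describes a population whose members diffuse, branch
critically, and drift at a speed equal to the local density. A particle scheme
is useful for such an equation only if the scheme itself converges, and its
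cost depends on the number of particles that convergence requires. We settle
both points for the scheme of C.~Gugg and J.~Duan \cite{GD}.

Their process lives on $N$ cells and starts with about $Nl$ particles.
Theorem 2.1 of \cite{GD} assumes that $N$ is odd, that $l\ge qN$ for some
$q>0$, and that the initial data converge in a Sobolev space of positive
order. It gives a subsequence that converges in $L^2(0,T,L^2)$ to some
solution, and leaves uniqueness open. We show that the whole sequence
converges in this space as soon as $l\to\infty$, however slowly, and the
initial data converge weakly as measures. The condition on $l$ is sharp. If
$l\to\ell\in(0,\infty)$, the limit solves an equation with a different,
explicit flux. If $l\to0$ and $Nl\to\infty$, Equation (\ref{burg}) reappears,
but in a frame that moves with the diverging speed $1/(3l)$.

The main obstacle is uniqueness. G.~Bonnet and R.~Adler \cite{BA} constructed
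H\"older continuous solutions on the line and left their uniqueness open; we
know of no later solution of this problem. For drifts without derivatives, as
in the model of D.~Blount \cite{Blount} on which \cite{GD} builds, one has
Dawson's Girsanov theorem \cite{Dawson}, and L.~Mytnik and J.~Weinberger
\cite{MW} treat irregular drifts of that kind by duality. The historical
calculus of E.~Perkins \cite{Perkins} allows transport, but needs a velocity
that depends regularly on the measure. J.~Xiong \cite{Xiong} characterizes
super-Brownian motion through its distribution function. P.-S.~Li, J.~Xiong
and X.~Yang \cite{LXY} prove well-posedness and particle approximation for a
heat equation with density-dependent branching noise. Finally, P.-S.~Li and
Z.~Sun \cite{LS} show that pathwise uniqueness fails on the line even without
the Burgers term, so uniqueness in law is the natural aim.

To prove it, we sample a Poisson point process from an arbitrary solution and
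compare it with a smooth system of interacting branching diffusions. Poisson
sampling matches diffusion and branching exactly; this is classical, see
\cite{KR}. The error from the drift is controlled by a gradient bound that is
uniform in the particle density and in the range of the interaction. We obtain
it from a two-point maximum principle, a technique going back to Kruzhkov and
to \cite{IL}. For the convergence we use a microscopic Cole--Hopf functional,
in the spirit of \cite{Gaertner} and \cite{BG}, the discrete energy identity
of \cite{GD}, and Tanaka-type formulas for collisions, cf.\ \cite{Sznitman}
and \cite{BEP}.

Section \ref{eins} states the results and Section \ref{zwei} proves them.
Section \ref{drei}, which does not depend on these proofs, supplies random
walk and regularity estimates.

\section{Problem and Result}\label{eins}

Fix $T,\gamma>0$. Let $S$ be $\T=\R/\Z$ or $\R$, and let $\cM(S)$ be the space
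of finite nonnegative measures with the weak topology. We identify an
absolutely continuous measure with its density, write $\|\cdot\|_p$ for the
$L^p(S)$-norm, and put $P_t=e^{t\Delta}$.

\bigskip
{\bf The stochastic model.} For a locally Lipschitz flux $f:[0,\infty)\to\R$
with $f(0)=0$ consider
\begin{equation}\label{spde}
\partial_t\psi=\Delta\psi+\nabla f(\psi)+\sqrt{\gamma\psi}\,\eta
\quad\mbox{on }[0,T]\times S .
\end{equation}

\begin{Defi}\label{sol}
A solution of (\ref{spde}) is a continuous adapted $\cM(S)$-valued process
$\psi$ with the following properties. Almost surely, $\psi_t$ has a density
for a.e.\ $t$ and $f(\psi)\in L^1([0,T]\times S)$. For
$\varphi\in C_c^\infty(S)$,
$$
M_t(\varphi)=\Sk{\psi_t}{\varphi}-\Sk{\psi_0}{\varphi}
-\int_0^t\big(\Sk{\psi_s}{\varphi''}-\Sk{f(\psi_s)}{\varphi'}\big)ds
$$
is a continuous local martingale with quadratic variation
$\gamma\int_0^t\Sk{\psi_s}{\varphi^2}ds$. The solution is called bounded if
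$\sup_{t\le T}\|\psi_t\|_\infty<\infty$ almost surely.
\end{Defi}

Filtrations satisfy the usual conditions. By dominated convergence one may
take $\varphi\in C_b^2(S)$. Moreover $M$ extends to a martingale measure,
which equals $\sqrt{\gamma\psi}\,\eta$ on an enlarged probability space, see
\cite{Walsh} and \cite{KS}. The fluxes that arise as limits are
\begin{equation}\label{flux}
f_0(u)=f_\infty(u)=u^2,\qquad
f_\ell(u)=u^2+\frac{u}{3\ell}\Big(1-(1+\ell u)e^{-\ell u}\Big),\quad
0<\ell<\infty .
\end{equation}

\bigskip
{\bf The approximation model.} Let $l=l_N>0$ and $\Z_N=\Z/N\Z$. The state is
$n=(n_k)_{k\in\Z_N}\in\N_0^N$, and the transitions are
\begin{equation}\label{rates}
\begin{array}{ll}
\mbox{a jump from $k$ to $k-1$}&\mbox{at rate }
N^2n_k+\frac{N}{3l}(n_k^2+n_kn_{k-1}+n_{k-1}^2)1_{\{n_k>0\}},\\[1mm]
\mbox{a jump from $k$ to $k+1$}&\mbox{at rate }N^2n_k,\\[1mm]
\mbox{a birth at $k$, a death at $k$}&\mbox{at rate }\gamma Nln_k/2\mbox{ each.}
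\end{array}
\end{equation}
These are the rates of \cite{GD}. The indicator is not written there, but it
is needed: otherwise a particle could leave an empty cell. The total number
$|n|=\sum_kn_k$ is a critical linear birth and death process, so there is no
explosion. Put $X^N(t,x)=n_k(t)/l$ for $x\in[\frac{k-1}N,\frac kN)$.

\begin{Thm}\label{main}
Let $S=\T$ and $\psi_0\in\cM(\T)$. Let $X^N(0)$ be deterministic with
$X^N(0)\to\psi_0$ in $\cM(\T)$ as $N\to\infty$.
\begin{itemize}
\item[(i)] For each $\ell\in[0,\infty]$, Equation (\ref{spde}) with $f=f_\ell$
has a solution $\psi^\ell$ starting at $\psi_0$. It is unique in law and has a
continuous density on $(0,T]\times\T$.
\item[(ii)] If $Nl\to\infty$ and $l\to\ell\in[0,\infty]$, then
$\big(X^N(t,\cdot-\frac{t}{3l})\big)_{t\le T}$ converges in law to $\psi^\ell$
in $D(0,T,\cM(\T))$.
\item[(iii)] If $l\to\infty$, then $X^N$ converges in law to the solution of
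(\ref{burg}), jointly in $D(0,T,\cM(\T))$ and $L^2(0,T,L^2(\T))$. Conversely,
if $\psi_0\ne0$ and $X^N$ converges in law to this solution in
$D(0,T,\cM(\T))$, then $l\to\infty$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{uniq}
Let $S=\T$ or $S=\R$.
\begin{itemize}
\item[(i)] For every locally Lipschitz $f$ with $f(0)=0$, two bounded
solutions of (\ref{spde}) with the same initial law have the same law.
\item[(ii)] If $f=f_\ell$, in particular for Equation (\ref{burg}), all
solutions starting at a given $0\le\psi_0\in L^1(S)\cap L^\infty(S)$ are
bounded and have the same law.
\end{itemize}
\end{Thm}

\begin{Rem}
For $S=\R$, Theorem \ref{uniq}(ii) answers the uniqueness question of
\cite{BA}, in the sense of uniqueness in law within the class of Definition
\ref{sol}. The limiting martingale and stochastic convolution in \cite{GD} are
functionals of $\psi$, so their laws are now determined as well. We do not
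study the Sobolev norms of their discrete counterparts, and we make no claim
about rates of convergence or pathwise uniqueness.
\end{Rem}

\section{Proofs}\label{zwei}

Put $\lambda=Nl$. In Lemmata \ref{coll}--\ref{limit} we assume $N\to\infty$,
$\lambda\to\infty$, $l\to\ell\in[0,\infty]$ and $X^N(0)\to\psi_0$. We treat a
second, monotone process at the same time; it is needed in Lemma \ref{meas}.

\begin{Defi}\label{defs}
(i) Write $a^{(2)}=a(a-1)$. Let $c(a,b)$ be either of the functions
$$
c^\circ(a,b)=\tfrac13\big(a^{(2)}+ab+b^21_{\{a>0\}}\big),\qquad
c^*(a,b)=a^{(2)}+\tfrac a3 1_{\{a\ge3\}} .
$$
Let $A=A_0+A_1+A_2$. Under $A_0$ the particles jump independently, at rate
$N^2$ to the right and $\alpha N^2$ to the left, where
$\alpha=1+\frac1{3\lambda}$. Under $A_1$ a particle jumps from $k$ to $k-1$ at
rate $N^2\lambda^{-1}c(n_k,n_{k-1})$. The operator $A_2$ generates the births
and deaths. For $c=c^\circ$, $A$ is the generator of (\ref{rates}).

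\medskip\noindent
(ii) With $x_k(t)=\frac kN+\frac t{3l}\in\T$, $m_k=n_k+n_{k-1}$ and
$g:\N_0^2\to\R$, set
$$
\mu^N_t=\frac1\lambda\sum_kn_k(t)\delta_{x_k(t)},\qquad
Q=\frac N{\lambda^2}\sum_km_k^{(2)},
$$
$$
\Lambda^N[g](dt,dx)=\frac N{\lambda^2}\sum_k
g(n_k(t),n_{k-1}(t))\,\delta_{x_k(t)}(dx)\,dt .
$$

\noindent
(iii) For $\xi=(\xi_0,\xi_1)\in[0,1]^2$ put $|\xi|=\xi_0+\xi_1$ and
\begin{align*}
g_{0,\xi}(a,b)&=\tfrac12\big(\xi_0^2a^{(2)}+2\xi_0\xi_1ab+\xi_1^2b^{(2)}\big),\\
g_{1,\xi}(a,b)&=(1-\xi_0)^a(1-\xi_1)^b-1+\xi_0a+\xi_1b .
\end{align*}

\noindent
(iv) For $\nu\in\cM(\T)$ and $h>0$ let
$\epsilon_h(\nu)=\sup_x\int(1-{\rm dist}(x,y)/\sqrt h)_+\,\nu(dy)$. This is
continuous in $\nu$. As $h\downarrow0$ it decreases to $\epsilon_0(\nu)$, the
mass of the largest atom.
\end{Defi}

We have $0\le g_{1,\xi}\le g_{0,\xi}\le\frac12(a+b)^{(2)}$. For both choices
of $c$, and with $\hat c(a,b)=c(a,b)+a/3$,
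\begin{equation}\label{cprop}
0\le c(a,b)\le2(a+b)^{(2)},\qquad
\sum_k\hat c(n_k,n_{k-1})(n_{k-1}-n_k)\le0 .
\end{equation}
Indeed, $\hat c(a,b)(b-a)\le\Gamma(b)-\Gamma(a)$, and the sum telescopes. For
$c^\circ$ take $\Gamma(a)=a^3/3$, as in \cite{GD}. For $c^*$ the function
$\hat c$ depends only on $a$ and is nondecreasing, and one takes a convex
primitive.

Let $\tau_K=\inf\{t:|n(t)|>K\lambda\}$. The total mass is a martingale, and
its moments on $[0,T]$ are bounded uniformly in $N$. In particular
$\sup_NP(\tau_K\le T)\to0$ as $K\to\infty$. Estimates of $A$ below refer to
large $N$ and to configurations with $|n|\le K\lambda+1$. Constants $C$ may
depend on $K,\gamma,T$ and on test functions, but not on $N,\delta,h$.

\begin{Lemma}\label{coll}
Let $0<\delta\le\frac14$. For $N\ge N_0(\delta,K)$ and stopping times
$\sigma\le\sigma'\le\tau_K\wedge T$,
$$
E\int_\sigma^{\sigma'}Q\,dt\le C\big(\delta+\delta^{-1}E[\sigma'-\sigma]\big).
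$$
\end{Lemma}

\begin{Bew}
Let $B$ be the set of configurations with $\max_km_k>\lambda/12$. We use one
Lyapunov function outside $B$ and another on $B$.

\step{i} Put $q=1+12/\lambda$ and $G_{j,k}=q^{m_{j+1}+\dots+m_k}$ for
$j<k\le j+N$, so that $1\le G_{j,k}\le C$. Let $2\le k-j\le N-2$. The exponent
is $n_j+2n_{j+1}+\dots+2n_{k-1}+n_k$, and hence
$$
A_0G_{j,k}=N^2G_{j,k}\big[(\alpha m_{k+1}+m_j)(q-1)
+(m_k+\alpha m_{j+1})(q^{-1}-1)\big].
$$
By Taylor's formula,
$$
e_\pm(m):=q^{\pm m}-1-m(q^{\pm1}-1)\ge\tfrac12m^{(2)}q^{-m}(q-1)^2\ge0,
$$
so $e_\pm(m)\ge26\,m^{(2)}/\lambda^2$ for $m\le\lambda/12$. Discarding
nonpositive terms, we get
\begin{align*}
A_0G_{j,k}&\le\alpha N^2(G_{j,k+1}+G_{j+1,k}-2G_{j,k})
+N^2(G_{j,k-1}+G_{j-1,k}-2G_{j,k})\\
&\quad-N^2G_{j,k}\big(e_+(m_{k+1})+e_-(m_k)\big),\\
A_1G_{j,k}&\le24N^2\lambda^{-2}G_{j,k}\big(m_{k+1}^{(2)}+m_k^{(2)}\big),
\qquad A_2G_{j,k}\le C .
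\end{align*}
The averages $\bar G_r=N^{-1}\sum_j(G_{j,j+r}-1)$ therefore satisfy
$0\le\bar G_r\le Cr/N$ and
$$
A\bar G_r\le(1+\alpha)N^2(\bar G_{r+1}-2\bar G_r+\bar G_{r-1})-Q+CQ1_B+C .
$$
Take probability weights $\phi_r$ proportional to $\chi(r/(N\delta))$, with
$\chi\ge0$ a fixed smooth bump supported in $[1,2]$. The absolute values of
their second differences sum to at most $C(N\delta)^{-2}$. Summation by parts
gives, for $\bar G=\sum_r\phi_r\bar G_r$,
\begin{equation}\label{ly1}
0\le\bar G\le C\delta,\qquad A\bar G\le C/\delta-Q+CQ1_B .
\end{equation}

\step{ii} Put $\cE=\lambda^{-2}\sum_kn_k^{(2)}$ and
$\cD=\lambda^{-2}\sum_k(n_k-n_{k-1})^2$. Then $N\cE\le Q\le CN$. A jump from
$k$ to $k'$ changes $\cE$ by $2\lambda^{-2}(n_{k'}-n_k+1)$, so (\ref{cprop})
yields
$$
A\cE\le-2N^2\cD+CN^2/\lambda+C .
$$
Jumps between $k-1$ and $k$ have rate at most $CN^2m_k$ and change $\cE$ by at
most $2(m_k-1)/\lambda^2$. Births and deaths have total rate at most
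$C\lambda^2$ and change $\cE$ by at most $C/\lambda$. Thus
$A\cE^2-2\cE A\cE\le CNQ/\lambda+C$, and
\begin{equation}\label{ly2}
N^{-1}A\cE^2\le-4N\cE\cD+CQ/\lambda+C .
\end{equation}
On $B$ some site carries more than $\lambda/24$ particles. By the bound on
$|n|$, a site within distance $C$ of it carries at most $\lambda/48$. So
$\cE\ge1/C$ and $\cD\ge1/C$ on $B$, and therefore $Q1_B\le CN\cE\cD$.

\step{iii} By (\ref{ly1}) and (\ref{ly2}), for a suitable constant $C_1$ and
large $N$, the function $H=\bar G+C_1\cE^2/N$ satisfies $0\le H\le C\delta$
and $AH\le C/\delta-Q/2$. Dynkin's formula gives the claim.
\end{Bew}

\begin{Lemma}\label{tight}
Every subsequence has a further subsequence along which, on a suitable
probability space and almost surely, $\mu^N\to\mu$ uniformly on $[0,T]$ and,
weakly,
$$
Q\,dt\to\cQ,\qquad\Lambda^N[c]\to J,\qquad
\Lambda^N[g_{\iota,\xi}]\to\Lambda_{\iota,\xi}\quad
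(\iota=0,1,\ \xi\mbox{ rational}).
$$
The process $\mu$ is continuous. The measure $\cQ$ has no atoms, and the time
marginals of $J$ and $\Lambda_{\iota,\xi}$ are at most $2\cQ$. For
$\varphi\in C^\infty(\T)$,
\begin{equation}\label{mart}
M_t(\varphi)=\Sk{\mu_t}{\varphi}-\Sk{\psi_0}{\varphi}
-\int_0^t\Sk{\mu_s}{\varphi''}ds+\int_{[0,t]\times\T}\varphi'\,dJ
\end{equation}
is a martingale for the filtration generated by $(\mu,J)$, with quadratic
variation $\gamma\int_0^t\Sk{\mu_s}{\varphi^2}ds$.
\end{Lemma}

\begin{Bew}
The motion of the frame cancels the mean displacement under $A_0$. Taylor
expansion thus gives
\begin{align*}
\Sk{\mu^N_t}{\varphi}&=\Sk{\mu^N_0}{\varphi}
+\int_0^t\Sk{\mu^N_s}{\varphi''+O(N^{-1}+\lambda^{-1})}ds\\
&\quad-\int_{[0,t]\times\T}\big(\varphi'+O(N^{-1})\big)d\Lambda^N[c]+M^N_t .
\end{align*}
The martingale $M^N$ has jumps $O(1/\lambda)$ and predictable quadratic
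variation
$$
\gamma\int_0^t\Sk{\mu_s^N}{\varphi^2}ds
+O(\lambda^{-1})\int_0^t\big(\mu_s^N(\T)+\mu^N_s(\T)^2\big)ds .
$$
Apply Lemma \ref{coll} with $\sigma'-\sigma\le\delta^2$. It shows that
$\Sk{\mu^N}{\varphi}$ and $\int_0^\cdot Q\,dt$ satisfy Aldous' criterion.
Their jumps tend to zero, so they are tight with continuous limits. The same
then holds for $\mu^N$ (\cite{Perkins}, Theorem II.4.1). The random measures
are tight because their masses are at most $2\int_0^TQ\,dt$. Now use the
theorems of Prokhorov and Skorohod. By Burkholder's inequality $M^N_T$ is
bounded in $L^4$, so the martingale properties pass to the limit.
\end{Bew}

Put $\Phi_0(u)=u^2/2$. Put $\Phi_1(u)=\ell^{-2}(e^{-\ell u}-1+\ell u)$ if
$0<\ell<\infty$, and $\Phi_1=\Phi_0$ if $\ell=0$. If $\ell=\infty$, only the
index $\iota=0$ is considered below.

\begin{Lemma}\label{tanaka}
There is an absolute constant $\epsilon_*>0$ such that almost surely the
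following holds. For a.e.\ $t$, $\mu_t$ has a density $\psi_t$, and
$\psi\in L^2([0,T]\times\T)$. The set
$\mathcal O=\{t\in(0,T):\epsilon_0(\mu_t)<\epsilon_*\}$ is open and of full
measure, and
$$
\Lambda_{\iota,\xi}=\Phi_\iota(|\xi|\psi)\,dt\,dx\quad\mbox{on }
\mathcal O\times\T .
$$
\end{Lemma}

\begin{Bew}
Fix $\iota$, $\xi$, $h\in(0,1]$ and $w\in C^1([0,T+1]\times\T)$, and put
$w_k(t)=w(t,x_k(t))$. Let $y_1,\dots,y_{|n|}\in\Z_N$ be the positions of the
particles. For $v:\Z_N\to[0,1]$ define
$$
\Psi_0(v)=\sum_{i<j}v(y_i)v(y_j),\qquad
\Psi_1(v)=\prod_i(1-v(y_i))-1+\sum_iv(y_i).
$$
Then $0\le\Psi_1\le\Psi_0$. Both are affine in each $v(y_i)$. The slope $U$
equals $\Sigma:=\sum_{j\ne i}v(y_j)$ for $\Psi_0$, and
$1-\prod_{j\ne i}(1-v(y_j))$ for $\Psi_1$. In both cases $0\le U\le\Sigma$,
and the mixed second derivatives lie in $[0,1]$. Removing particle $i$ has the
same effect as replacing $v(y_i)$ by $0$.

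Let $p_s(y,k)$ be the transition function of one particle under $A_0$. Put
$$
v_s^k=\xi_0p_s(\cdot,k)+\xi_1p_s(\cdot,k-1),\qquad
\Theta(t,n)=\frac N{\lambda^2}\sum_k\int_0^hw_k(t+s)\Psi_\iota(v_s^k)\,ds .
$$

\step{i} {\it Free motion.} As $\Psi_\iota$ is affine in each $v(y_i)$, the
backward equation gives $A_0\Psi_\iota(v^k_s)=\partial_s\Psi_\iota(v_s^k)$.
Hence
\begin{equation}\label{free}
(\partial_t+A_0)\Theta=\frac N{\lambda^2}\sum_k
\big[w_k(t+h)\Psi_\iota(v_h^k)-w_k(t)g_{\iota,\xi}(n_k,n_{k-1})\big].
\end{equation}

\step{ii} {\it Branching.} We have $\sum_kv_s^k(y)\le2$, and
$v_s^k\le4/(N\sqrt s)$ by Lemma \ref{walk}(a). So $|\Theta|\le C\sqrt h$, and
a birth or death changes $\Theta$ by at most $C\sqrt h/\lambda$. The changes
of $\Psi_\iota(v)$ caused by doubling and by removing particle $i$ add up to a
number in $[0,v(y_i)^2]$. Hence $|A_2\Theta|\le C\sqrt h$.

\step{iii} {\it Jumps.} Let $\epsilon=\epsilon_h(\mu_t^N)$. We claim that a
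jump of particle $i$ from $y$ to $y\pm1$ changes $\Theta$ by at most
\begin{equation}\label{jump}
\frac1{N\lambda}\big(C_0\|w(t)\|_\infty\,\epsilon+C\sqrt h\big),
\end{equation}
where $C_0$ is an absolute constant. With $d_s^k=v_s^k(y\pm1)-v_s^k(y)$, the
change is
$$
\frac N{\lambda^2}\int_0^h\sum_kw_k(t+s)\,d_s^k\,U_s^k\,ds .
$$
Lemma \ref{walk}(a) gives $\sum_k|d_s^k|\,|w_k(t+s)-w_y(t)|\le C/N$ and
$U_s^k\le Cl/\sqrt s$. So replacing $w_k(t+s)$ by $w_y(t)$ costs at most
$C\sqrt h/(N\lambda)$. It remains to prove
\begin{equation}\label{jump2}
\Big|\int_0^h\sum_kd_s^kU_s^k\,ds\Big|\le C_0\,\epsilon l/N .
\end{equation}
For $\iota=0$ this follows from Lemma \ref{walk}(c). For $\iota=1$ split the
integral at $s_0=\min(h,\epsilon^2l^2)$, and recall that
$\sum_k|d_s^k|\le2/(N\sqrt s)$. As $U\le1$, the interval $[0,s_0]$ contributes
at most $4\epsilon l/N$. On $[s_0,h]$ write $U=\Sigma+(U-\Sigma)$. Lemma
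\ref{walk}(c) bounds the first part. By Lemma \ref{walk}(b),
$|U-\Sigma|\le\Sigma^2\le4C_*^2\epsilon^2l^2/s$, so the second part is at most
$$
8C_*^2\,\frac{\epsilon^2l^2}N\int_{\epsilon^2l^2}^\infty s^{-3/2}ds
=16C_*^2\,\epsilon l/N .
$$
This proves (\ref{jump2}) and (\ref{jump}). After enlarging $C_0$ we obtain
$$
|A_1\Theta|\le\big(C_0\|w(t)\|_\infty\epsilon_h(\mu^N_t)+C\sqrt h\big)Q .
$$
The total rates of jumping and of branching are at most $CN^2\lambda$ and
$C\lambda^2$. Hence the Dynkin martingale of $\Theta$ at time $\tau_K\wedge T$
has second moment at most $C(\lambda^{-1}+h)$.

\step{iv} {\it The limit $N\to\infty$.} By Lemma \ref{walk}(d), uniformly in
$k$ and $t$,
$$
l^{-1}\sum_iv_h^k(y_i)=|\xi|\,P_h\mu_t(x_k(t+h))+o(1),\qquad
l^{-2}\sum_iv_h^k(y_i)^2\le\frac C{h\lambda}\to0 .
$$
Since $|\prod_i(1-v_i)-e^{-\sum_i v_i}|\le\sum_i v_i^2$ for $v_i\in[0,1]$,
this gives
$l^{-2}\Psi_\iota(v_h^k)=\Phi_\iota(|\xi|P_h\mu_t(x_k(t+h)))+o(1)$. Insert
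(i)--(iii) into Dynkin's formula and let $N\to\infty$. We get
\begin{multline}\label{hlim}
\Big|\int w\,d\Lambda_{\iota,\xi}
-\int_0^T\!\!\int_\T w(t+h,x)\Phi_\iota(|\xi|P_h\mu_t(x))\,dx\,dt\Big|\\
\le C_0\int\|w(t)\|_\infty\epsilon_h(\mu_t)\,\cQ(dt)+R_h ,
\end{multline}
where $R_h\ge0$ and, by Fatou's lemma and Lemma \ref{coll},
$E[R_h;\sup_t\mu_t(\T)<K]\le C\sqrt h$. So $R_h\to0$ in probability as
$h\to0$.

\step{v} {\it The limit $h\to0$.} Take $\iota=0$, $\xi=(1,1)$ and $w=1$ in
(\ref{hlim}). The quantity $\int_0^T\|P_h\mu_t\|_2^2dt$ increases as
$h\downarrow0$ and is bounded in probability. This yields the density
$\psi\in L^2$. So $\epsilon_0(\mu_t)=0$ outside a Lebesgue null set
$\mathcal N$. The set $\mathcal O$ is open because $\epsilon_0$ is upper
semicontinuous. Letting $h\to0$ in (\ref{hlim}) gives
\begin{equation}\label{zero}
\Big|\int w\,d\Lambda_{\iota,\xi}-\iint w\,\Phi_\iota(|\xi|\psi)\Big|
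\le C_0\int\|w(t)\|_\infty\epsilon_0(\mu_t)\,\cQ(dt),
\end{equation}
almost surely for a countable dense set of $w$, and then for all continuous
$w$. For $\iota=0$, $\xi=(1,1)$ and $w=w(t)$ this is the inequality of
measures
$$
\big|\tfrac12\cQ(dt)-2\|\psi_t\|_2^2\,dt\big|\le C_0\epsilon_0(\mu_t)\cQ(dt).
$$
With $\epsilon_*=1/(2C_0)$ it forces $\cQ(\mathcal N\cap\mathcal O)=0$. Thus
the right side of (\ref{zero}) vanishes for $w$ supported in
$\mathcal O\times\T$.
\end{Bew}

\begin{Lemma}\label{ident}
Almost surely, $J=f_\ell(\psi)\,dt\,dx$ on $\mathcal O\times\T$.
\end{Lemma}

\begin{Bew}
Let $w\ge0$ be continuous with support in $\mathcal O\times\T$. Then
$I_N(g)=\int w\,d\Lambda^N[g]$ defines a finite measure $I_N$ on the pairs
$(a,b)\in\N_0^2$. Write $m=a+b$. By Lemma \ref{tanaka} with $\iota=0$, each of
$I_N(a^{(2)})$, $I_N(b^{(2)})$ and $I_N(ab)$ tends to $\iint w\psi^2$. We must
show $I_N(c)\to\iint wf_\ell(\psi)$.

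\step{i} Let $\ell=\infty$. Then $I_N(m)=O(1/l)\to0$. As
$(a-b)^2=a^{(2)}+b^{(2)}-2ab+m$, also $I_N((a-b)^2)\to0$. Now use
$|c^\circ-ab|\le(a-b)^2+m$ and $|c^*-a^{(2)}|\le m$.

\step{ii} Let $\ell=0$. For $\xi=(1,1)$,
$$
g_{0,\xi}-g_{1,\xi}=\tfrac12(m-1)(m-2)1_{\{m\ge3\}}\ge\tfrac19m^21_{\{m\ge3\}}.
$$
Since $\Phi_0=\Phi_1$, we get $I_N(m^21_{\{m\ge3\}})\to0$. Both
$c^\circ-\frac13(a^{(2)}+2ab)$ and $c^*-a^{(2)}$ vanish for $m\le2$ and are
bounded in absolute value by $m^2$.

\step{iii} Let $0<\ell<\infty$. Put
$I(g)=\ell^{-2}\iint w\,E_{\ell\psi}[g]$, where under $E_\rho$ the variables
$a,b$ are independent and Poisson with mean $\rho$. Directly from the
definitions, $I_N(g)\to I(g)$ for $g=1,a,b$. By Lemma \ref{tanaka} with
$\iota=1$ the same holds for $g=(1-\xi_0)^a(1-\xi_1)^b$. So the generating
functions converge, and $I_N\to I$ weakly. Moreover
$I_N(m^{(2)})\to4\iint w\psi^2=I(m^{(2)})$, so $m^{(2)}$ is uniformly
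integrable. By (\ref{cprop}), $I_N(c)\to I(c)$. Finally,
$$
E_\rho[c^\circ]=E_\rho[c^*]
=\rho^2+\tfrac13\big(\rho-(\rho+\rho^2)e^{-\rho}\big)=\ell^2f_\ell(\rho/\ell).
$$
\end{Bew}

\begin{Lemma}\label{limit}
The process $\mu$ solves (\ref{spde}) with $f=f_\ell$. If $\ell=\infty$, then
$X^N\to\psi$ in $L^2(0,T,L^2(\T))$ almost surely along the subsequence of
Lemma \ref{tight}.
\end{Lemma}

\begin{Bew}
Let $Y$ be the stochastic convolution of the martingale measure (\ref{mart}),
see Lemma \ref{conv}. Let $(t_1,t_2)$ be a component of $\mathcal O$. By Lemma
\ref{ident}, $v=\mu-Y$ solves $\partial_tv=\Delta v+\nabla f_\ell(\psi)$ on
$(t_1,t_2)\times\T$. The deterministic Lemma \ref{hopf}, applied on
$[t_1,t_2]$, shows that $\mu_{t_2}$ has a density. If $t_2<T$, this would give
$t_2\in\mathcal O$. Hence $t_2=T$, and $\mathcal O=(0,T)$ because $\mathcal O$
has full measure. As $\cQ$ has no atoms, the identities of Lemmata
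\ref{tanaka} and \ref{ident} hold on all of $[0,T]\times\T$. With (\ref{mart})
this proves the first claim.

If $\ell=\infty$, the shift $t/(3l)$ tends to zero, so $X^N\to\psi$ as
measures on $[0,T]\times\T$. Also
$\iint(X^N)^2=\Lambda^N[a^{(2)}+a]([0,T]\times\T)\to\iint\psi^2$. Together
these give strong convergence in $L^2$.
\end{Bew}

We turn to uniqueness, and first define the comparison system. Let $D\ge1$,
$\T_D=\R/D\Z$, $0<\delta<\frac14$ and $n_*\in\N$. Let
$0\le\varphi\in C^\infty(\T_D)$ and $\theta\ge1+\|\varphi\|_\infty$. Choose a
smooth even probability density $\rho_\delta=\delta^{-1}\rho(\cdot/\delta)$
with
$$
(2\delta)^{-1}1_{[-\delta/2,\delta/2]}\le\rho_\delta\le
\delta^{-1}1_{[-\delta,\delta]} .
$$
Let $L>0$ and $g_\delta\in C^\infty(0,\infty)$ satisfy
\begin{equation}\label{gb}
|g_\delta(u)|\le L,\qquad|ug_\delta'(u)|\le2L .
\end{equation}
For ${\bf x}\in\T_D^n$, where $n$ is now an integer, put
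$$
b_i({\bf x})=-g_\delta\Big(\theta^{-1}\sum_{j=1}^n\rho_\delta(x_i-x_j)\Big).
$$
The sum includes $j=i$, so $b_i$ is smooth. Let $F_n=0$ for $n>n_*$, and let
$(F_n)_{0\le n\le n_*}$ solve
\begin{multline}\label{kolm}
\partial_tF_n=\sum_{i=1}^n(\partial_i^2+b_i\partial_i)F_n\\
+1_{\{n<n_*\}}\frac{\gamma\theta}2\sum_{i=1}^n
\big[F_{n+1}({\bf x},x_i)+F_{n-1}({\bf x}\setminus x_i)-2F_n({\bf x})\big]
\end{multline}
with $F_n(0,{\bf x})=\prod_i(1-\varphi(x_i)/\theta)$. This is a finite linear
parabolic system on tori, and its coupling terms are bounded operators on each
H\"older space. So it has a unique smooth solution, which is symmetric in
${\bf x}$. It is the backward equation of a branching diffusion, so
$0\le F_n\le1$.

\begin{Lemma}\label{grad}
For $t\le T$ and all $n,i$ we have $\|\partial_iF_n(t)\|_\infty\le C/\theta$,
where $C$ depends only on $L$, $T$ and $\|\varphi\|_{C^1}$.
\end{Lemma}

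\begin{Bew}
(i) We first show that, for all $x,y$ and all configurations ${\bf z}$,
\begin{equation}\label{infl}
\sum_j|b_j(x,{\bf z})-b_j(y,{\bf z})|\le32L,
\end{equation}
where $j$ runs over the particles of ${\bf z}$. By (\ref{gb}),
$$
|b_j(x,{\bf z})-b_j({\bf z})|\le
2L\frac{\rho_\delta(z_j-x)}{\sum_k\rho_\delta(z_j-z_k)} .
$$
Cover $[x-\delta,x+\delta]$ by four intervals of length $\delta/2$. If one of
them contains $p$ particles of ${\bf z}$, each of the corresponding fractions
is at most $2/p$. So the sum over $j$ is at most $16L$, and (\ref{infl})
follows.

\step{ii} Put $\beta=35L$, $\omega(r)=1-e^{-\beta r}$ and
$\kappa(t)=\kappa_0\theta^{-1}e^{2\beta^2t}$. Here $\kappa_0>0$ is chosen so
that $|\varphi(x)-\varphi(y)|\le\kappa_0\omega(|x-y|)$ on $\R$. Let
$G(t)=\max_{n,i}\|\partial_iF_n(t)\|_\infty$. This function is continuous, and
$G(0)\le\beta\kappa(0)$. It therefore suffices to show that $G\le2\beta\kappa$
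on $[0,t_0]$ implies $G\le\beta\kappa$ on $[0,t_0]$. This follows once we
prove
$$
W:=F_n(t,x,{\bf z})-F_n(t,y,{\bf z})-\kappa(t)\omega(|x-y|)\le0
$$
for all $t\le t_0$, $1\le n\le n_*$, $x,y\in\R$ and ${\bf z}\in\T_D^{n-1}$.

Suppose not. As $F_n$ is periodic and $\omega$ increases, $W$ attains a
positive maximum in all these variables. There $t>0$, $x\ne y$ and
$\partial_tW\ge0$. Let $d=F_n(t,x,{\bf z})-F_n(t,y,{\bf z})$ at this point. By
maximality, moving one particle from $y$ to $x$ raises $F(t,\cdot)$ by at most
$d$ in every configuration. Subtract the equations (\ref{kolm}) at
$(x,{\bf z})$ and $(y,{\bf z})$.

The branching bracket of a particle of ${\bf z}$ contributes at most
$d+d-2d=0$. That of the first particle contributes
$$
F_{n+1}(x,x,{\bf z})-F_{n+1}(y,y,{\bf z})-2d\le0 .
$$
The second derivatives in ${\bf z}$ contribute at most $0$, and those in the
first variable at most $2\kappa\omega''$. The drift of the first particle
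contributes at most $2LG$. The ${\bf z}$-gradients at the two configurations
agree, so by (\ref{infl}) the other drifts contribute at most $32LG$. Since
$\omega''=-\beta^2(1-\omega)$,
$$
\partial_tW\le2\kappa\omega''+68L\beta\kappa-2\beta^2\kappa\omega
=\beta\kappa(68L-2\beta)<0 .
$$
This is a contradiction.
\end{Bew}

\begin{Bew}[Proof of Theorem \ref{uniq}]
Part (ii) follows from part (i) and Lemma \ref{reg}. To prove (i), let $\psi$
be a bounded solution and
$\sigma_K=\inf\{s:\|\psi_s\|_1+\|\psi_s\|_\infty>K\}$. Let $L$ be a Lipschitz
constant of $f$ on $[0,K]$, and put $g(u)=f(u\wedge K)/u$. Mollifying
$s\mapsto g(e^s)$ gives functions $g_\delta$ that satisfy (\ref{gb}) and
converge uniformly to $g$. Let $\varphi\ge0$ be smooth and periodic. Take
$D=1$ if $S=\T$, and let $D$ be a multiple of the period if $S=\R$.

For $\nu\in\cM(S)$ let $\bar\nu$ be its image on $\T_D$. Under ${\bf E}_\nu$
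let $\zeta$ be a Poisson configuration with intensity $\theta\bar\nu$. Define
$$
\hat F(t,\nu)={\bf E}_\nu F(t,\zeta)
=e^{-\theta\nu(S)}\sum_{n\le n_*}\frac{\theta^n}{n!}
\Sk{\bar\nu^{\otimes n}}{F_n(t)}\in[0,1].
$$
With $\mathsf D_xF(\zeta)=F(\zeta+\delta_x)-F(\zeta)$, the first and second
variational derivatives of $\hat F$ are $\theta{\bf E}_\nu\mathsf D_xF$ and
$\theta^2{\bf E}_\nu\mathsf D_x\mathsf D_yF$. It\^o's formula applies, as one
sees by expanding the smooth functions $F_n$ in Fourier series. For
$s<t\wedge\sigma_K$ the drift of $\hat F(t-s,\psi_s)$ is therefore
$$
-\partial_t\hat F+\theta\int_S\psi_s(x)\,{\bf E}_{\psi_s}\Big[
\big(\partial_x^2-g(\psi_s(x))\partial_x\big)F(\zeta+\delta_x)
+\frac{\gamma\theta}2\mathsf D_x^2F(\zeta)\Big]dx .
$$
Compute $\partial_t\hat F$ from (\ref{kolm}) and the Mecke formula
$$
{\bf E}_\nu\sum_{x\in\zeta}H(x,\zeta)
=\theta\int{\bf E}_\nu H(x,\zeta+\delta_x)\,\bar\nu(dx).
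$$
The second derivatives cancel. The branching terms cancel too, except on the
event $|\zeta|\ge n_*-1$. By Lemma \ref{grad}, the drift is bounded in
absolute value by
\begin{multline}\label{err}
C\int_S\psi_s(x)\,{\bf E}_{\psi_s}\Big|g(\psi_s(x))
-g_\delta\big(\theta^{-1}\rho_\delta*(\zeta+\delta_x)(x)\big)\Big|\,dx\\
+\gamma\theta^2K\,P\big({\rm Poisson}(\theta K)\ge n_*-1\big).
\end{multline}

Now let $n_*\to\infty$, then $\theta\to\infty$, then $\delta\to0$, and
finally, if $S=\R$, $D\to\infty$. The first limit removes the last term of
(\ref{err}) and turns $\hat F(0,\nu)$ into $e^{-\Sk\nu\varphi}$. In the second,
the argument of $g_\delta$ tends to $\rho_\delta*\bar\psi_s(x)$ in
probability. In the third, this tends to $\bar\psi_s(x)$ for a.e.\ $x$. In the
fourth, $\bar\psi_s\to\psi_s$ in $L^1_{\rm loc}$. The integrand in (\ref{err})
is at most $2L\psi_s(x)$, and $g$ is continuous on $(0,\infty)$. So dominated
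convergence gives, in this iterated limit,
$$
\limsup\big|Ee^{-\Sk{\psi_t}\varphi}-E\hat F(t,\psi_0)\big|\le P(\sigma_K\le t).
$$

The function $\hat F$ does not depend on the solution, and
$P(\sigma_K\le t)\to0$ as $K\to\infty$. Hence two bounded solutions with the
same initial law have the same value of $Ee^{-\Sk{\psi_t}\varphi}$. Every
nonnegative function in $C_c^\infty(\R)$ is a bounded pointwise limit of
periodic ones, so the laws at time $t$ agree.

Bounded solutions remain bounded solutions after a time shift by $s$ and a
change of measure with bounded, positive, ${\mathcal F}_s$-measurable density.
The usual induction (\cite{EK}, proof of Theorem 4.4.2) then shows that the
finite-dimensional distributions agree.
\end{Bew}

\begin{Lemma}\label{meas}
Theorem \ref{main}(i) holds.
\end{Lemma}

\begin{Bew}
Choose $l\to\ell$ with $\lambda\to\infty$. Every $\nu\in\cM(\T)$ is the limit
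of the initial states defined by
$n_1+\dots+n_k=\lfloor\lambda\nu([0,k/N))\rfloor$. So existence follows from
Lemma \ref{limit}, and continuity from Lemma \ref{reg}.

For uniqueness fix $0\le\varphi\in C(\T)$. For $0\le u\in L^\infty(\T)$ let
$\mathcal L_t(u)=Ee^{-\Sk{\psi_t}\varphi}$, where $\psi$ is a solution
starting at $u$. This is well defined by Theorem \ref{uniq}(ii). We claim
\begin{equation}\label{contr}
|\mathcal L_t(u)-\mathcal L_t(u')|\le\|\varphi\|_\infty\|u-u'\|_1 .
\end{equation}
By passing through $u\wedge u'$ we may assume $u'\le u$. Approximating $u'$
and $u-u'$ separately gives initial states $n'(0)\le n(0)$ for $u'$ and $u$.
Run both with $c=c^*$. All rates at a site are then nondecreasing functions of
its own occupation number. Use the basic coupling \cite{Andjel}: each
transition is made jointly at the smaller of the two rates. The larger system
moves alone only from sites with $n_k>n_k'$, so $n'(t)\le n(t)$ for all $t$.
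Hence
$$
E|\Sk{\mu^N_t-\mu'^N_t}\varphi|
\le\|\varphi\|_\infty\frac{E[|n(t)|-|n'(t)|]}\lambda
=\|\varphi\|_\infty\frac{|n(0)|-|n'(0)|}\lambda .
$$
Both systems converge in law by Lemma \ref{limit} and Theorem \ref{uniq}(ii).
This proves (\ref{contr}).

Let now $\psi$ be any solution starting at $\psi_0\in\cM(\T)$. By Lemma
\ref{reg} it is bounded on $[s,T]$ for $s>0$. The same lemma gives
deterministic bounded functions $u_s\ge0$, depending only on $\psi_0$, with
$\|\psi_s-u_s\|_1\to0$ almost surely as $s\to0$. Conditionally on $\psi_s$,
the process $\psi_{s+\cdot}$ is a solution. So (\ref{contr}) and bounded
convergence give
$$
Ee^{-\Sk{\psi_t}\varphi}=\lim_{s\to0}E\mathcal L_{t-s}(\psi_s)
=\lim_{s\to0}\mathcal L_{t-s}(u_s).
$$
Thus $\psi_0$ determines the law of $\psi_t$ for every $t>0$. By Theorem
\ref{uniq}(i) it determines the law of $\psi$ on every $[t,T]$, and hence on
$[0,T]$.
\end{Bew}

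\begin{Bew}[Proof of Theorem \ref{main}(ii) and (iii)]
The measure $X^N(t,x-\frac t{3l})dx$ arises from $\mu^N_t$ by moving mass by
at most $1/N$. So (ii) and the first half of (iii) follow from Lemmata
\ref{tight}, \ref{limit} and \ref{meas}.

For the converse, let $X^N$ converge to the solution $\psi$ of (\ref{burg}),
with $\psi_0\ne0$. Neither $\Sk{\psi_t}1$ nor $\Sk{\psi_t}{e^{2\pi ix}}$ is
constant in $t$, since their real parts have positive quadratic variation.
Suppose $l\not\to\infty$. Along a subsequence, $l\to\ell<\infty$ and one of
three cases occurs.

If $\lambda$ is bounded, the total mass of $X^N$ changes only by jumps whose
size is bounded below. A continuous limit must then be constant, a
contradiction.

If $\lambda\to\infty$ and $\ell=0$, then by (ii) $\Sk{X^N(t)}{e^{2\pi ix}}$ is
$e^{-2\pi it/(3l)}$ times a process with a continuous limit. By the
Riemann--Lebesgue lemma its integrals over time intervals tend to zero. So
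$\Sk{\psi_t}{e^{2\pi ix}}\equiv0$, a contradiction.

If $0<\ell<\infty$, then by (ii) $\psi$ has the law of
$\psi^\ell(t,\cdot+\frac t{3\ell})$. So it also solves (\ref{spde}) with the
flux $f_\ell(u)+\frac u{3\ell}$. Comparing the two drifts in the natural
filtration shows that $f_\ell(\psi_t)+\frac{\psi_t}{3\ell}-\psi_t^2$ is
constant in space. By (\ref{flux}) this is a strictly increasing function of
$\psi_t$. Hence $\psi_t$ is constant in space, and again
$\Sk{\psi_t}{e^{2\pi ix}}\equiv0$.
\end{Bew}

\section{Auxiliary Results}\label{drei}

Recall that $p_s(y,k)$ is the transition function of the walk on $\Z_N$ with
rates $N^2$ to the right and $\alpha N^2$ to the left. Put
$d_s(y,k)=p_s(y+1,k)-p_s(y,k)$.

\begin{Lemma}\label{walk}
Let $\lambda\ge1$, $0<s\le h\le1$ and $N\sqrt h\ge4$. Let $(y_j)$ be finitely
many points of $\Z_N$ and
$\epsilon=\epsilon_h(\lambda^{-1}\sum_j\delta_{y_j/N})$. With an absolute
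constant $C_*$ the following holds.
\begin{itemize}
\item[(a)] $\sum_k|d_s(y,k)|\le\min(2,\frac1{N\sqrt s})$,
$p_s\le\frac2{N\sqrt s}$, and
$$
\sum_k|d_s(y,k)|\,{\rm dist}(x_k(t+s),x_y(t))\le2/N .
$$
\item[(b)] $\sum_jp_s(y_j,k)\le C_*\epsilon l/\sqrt s$.
\item[(c)] For $0\le s_0\le h$ and $e\in\Z$,
$$
\sum_j\Big|\int_{s_0}^h\sum_kd_s(y,k)p_s(y_j,k+e)\,ds\Big|\le C_*\epsilon l/N .
$$
\item[(d)] Let ${\sf p}_h$ be the kernel of $P_h$ on $\T$. For fixed $h$,
$Np_h(y,k)-{\sf p}_h(x_k(t+h)-x_y(t))\to0$ uniformly as $N,\lambda\to\infty$.
\end{itemize}
\end{Lemma}

\begin{Bew}
The walk is $y+\Pi-\Pi'$, with independent Poisson variables of means $N^2s$
and $\alpha N^2s$. Hence
$$
d_s(y,k)=E\Big[\Big(\frac\Pi{N^2s}-1\Big)1_{\{y+\Pi-\Pi'\equiv k\}}\Big].
$$
The first factor has $L^2$-norm $1/(N\sqrt s)$. The displacement in the moving
frame, $(\Pi-\Pi')/N+s/(3l)$, has mean $0$ and variance $(1+\alpha)s$. The
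Cauchy--Schwarz inequality gives the first and third bounds in (a). The second
follows from $\max p_s\le\frac1N+\sum_k|d_s(y,k)|$.

Partition $\Z_N$ into arcs with between $N\sqrt h/4$ and $N\sqrt h$ sites.
Each arc contains at most $2\epsilon\lambda$ of the $y_j$. On an arc, the
maximum of $|H|$ is at most its mean plus its variation. So for
$H:\Z_N\to\R$,
\begin{equation}\label{block}
\sum_j|H(y_j)|\le2\epsilon\lambda\Big(\frac4{N\sqrt h}\sum_z|H(z)|
+\sum_z|H(z+1)-H(z)|\Big).
\end{equation}
With $H=p_s(\cdot,k)$ this gives (b).

For (c), note that $\sum_kp_s(y,k)p_s(z,k)=\bar p_s(z-y)$, where $\bar p$
belongs to the symmetric walk with rate $(1+\alpha)N^2$ in each direction. So
the function $H$ to be summed is, up to sign and shift, the first difference
of $\int_{s_0}^h\bar p_s\,ds$. By (a), $\sum|H|\le2\sqrt h/N$. By the forward
equation, the first difference of $H$ is, up to sign and shift,
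$(\bar p_h-\bar p_{s_0})/((1+\alpha)N^2)$. Its $\ell^1$-norm is at most
$N^{-2}$. Now apply (\ref{block}).

For (d), the $j$-th Fourier coefficient of the centered displacement tends to
$e^{-4\pi^2j^2h}$. For $|j|\le N/2$ its modulus is at most
$\exp(-2N^2h(1-\cos\frac{2\pi j}N))\le e^{-16j^2h}$. Fourier inversion gives
the claim.
\end{Bew}

\begin{Lemma}\label{conv}
Let $\mu$ be a continuous adapted $\cM(S)$-valued process, and let $M$ be a
continuous orthogonal martingale measure with intensity
$\gamma\mu_s(dx)\,ds$. Then $Y_t=\int_0^tP_{t-s}\,dM_s$ has a version in
$C(0,T,L^2\cap L^6)$. If $\sup_{t_0\le t\le T}\|\mu_t\|_2<\infty$ almost
surely, then $Y_t-P_{t-t_0}Y_{t_0}$ is almost surely bounded and continuous on
$[t_0,T]\times S$.
\end{Lemma}

\begin{Bew}
By stopping we may assume that the mass is bounded by a constant, and for the
second claim that $\|\mu_t\|_2$ is too. Let ${\sf p}_t$ be the heat kernel on
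$S$, set to $0$ for $t\le0$, and let
$k_s={\sf p}_{t-s}-{\sf p}_{t'-s}(\cdot+z)$. Plancherel's identity gives
$$
\int_0^T\|k_s\|^2_{H^{1/3}}\,ds\le C(|t-t'|+z^2)^{1/6}.
$$
By the Burkholder inequality in Hilbert space,
$E\|Y_t-Y_{t'}\|_{H^{1/3}}^p\le C|t-t'|^{p/12}$. Kolmogorov's criterion and
the embedding $H^{1/3}\subset L^2\cap L^6$ prove the first claim.

Let $\tilde Y_t=Y_t-P_{t-t_0}Y_{t_0}$, $p\ge4$ and $\frac1r=\frac12+\frac2p$.
Young's inequality gives
$\|k_s^2*\mu_s\|_{p/2}\le\|k_s\|_{2r}^2\|\mu_s\|_2\le C\|k_s\|^2_{H^{1/3}}$.
The Burkholder and Minkowski inequalities then yield
$$
E\|\tilde Y_t-\tilde Y_{t'}(\cdot+z)\|_p^p\le C(|t-t'|+z^2)^{p/12}.
$$
Hence $\tilde Y\in W^{1/13,p}((t_0,T)\times S)$ almost surely. For $p>26$ this
space consists of bounded continuous functions.
\end{Bew}

The next lemma is deterministic. On $\T$, primitives are taken of the periodic
extension to $\R$.

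\begin{Lemma}\label{hopf}
Let $f=f_\ell$, $Y\in C(0,T,L^2\cap L^6)$ and
$\psi\in C(0,T,\cM(S))\cap L^2([0,T]\times S)$. Suppose that $v=\psi-Y$ solves
$\partial_tv=\Delta v+\nabla f(\psi)$ in the sense of distributions on
$(0,T)\times S$, and that $v_0$ is a finite signed measure with primitive
$V_0$. Then $v$ is continuous on $(0,T]\times S$, and
$$
\|v_t\|_2\le Ct^{-1/4},\qquad\|v_t\|_\infty\le Ct^{-1/2}.
$$
If $v_0\in L^\infty$, both norms are bounded on $[0,T]$. If $S=\T$, then
$\|v_t-\nabla\log P_te^{V_0}\|_1\le Ct^{1/4}$. The constants may depend on
$\psi$ and $Y$.
\end{Lemma}

\begin{Bew}
Put $V_t=P_tV_0+\int_0^tP_{t-s}f(\psi_s)\,ds$ on $\R$. Then $\nabla V=v$, by
uniqueness for the heat equation. If $S=\T$, then $V_t(x+1)-V_t(x)$ is a
constant $\bar m$, and all norms below are taken over $[0,1]$. The usual
smoothing estimates remain valid for $e^{\bar mx}$ times a periodic function
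$g$, because
$P_t(e^{\bar m\cdot}g)(x)=e^{\bar mx+\bar m^2t}P_tg(x+2\bar mt)$.

The function $V$ is bounded. Indeed, its mean over a unit interval is
controlled by $V_0$ and $\iint f(\psi)$, and its oscillation there by
$\psi_t(S)+\|Y_t\|_2$. So $Z=e^V$ is bounded above and away from zero. Mollify
$V$ in space and apply the chain rule. Since $f(\psi)\in L^1$ and $v\in L^2$
on $[0,T]\times S$, we may pass to the limit and obtain
$$
Z_t=P_tZ_0+\int_0^tP_{t-s}R_s\,ds,\qquad R=Z\,(f(\psi)-v^2).
$$
By (\ref{flux}), $|R|\le C(|vY|+Y^2+\psi)$, and so
$\|R_s\|_{3/2}\le C(1+\|v_s\|_2)$. Also $\nabla Z=Zv$, and $\nabla Z_0$ is a
finite measure. Thus
$$
\|v_t\|_2\le Ct^{-1/4}+C\int_0^t(t-s)^{-7/12}(1+\|v_s\|_2)\,ds .
$$
As $s\mapsto\|v_s\|_2$ is integrable, the singular Gronwall inequality
(\cite{Henry}, Lemma 7.1.1) gives $\|v_t\|_2\le Ct^{-1/4}$. Hence
$\|R_s\|_{3/2}\le Cs^{-1/4}$. The estimate
$\|\nabla P_tg\|_\infty\le Ct^{-5/6}\|g\|_{3/2}$ now gives the bound on
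$\|v_t\|_\infty$ and the continuity of $v=\nabla Z/Z$. If $v_0\in L^\infty$,
then $\nabla Z_0\in L^2\cap L^\infty$, and the same argument applies without
the singular factors at time $0$.

Finally let $S=\T$. The bound on $R$ gives
$\|\nabla(Z_t-P_tZ_0)\|_1\le Ct^{1/4}$ and
$\|Z_t-P_tZ_0\|_\infty\le Ct^{5/12}$. As $\|\nabla P_tZ_0\|_1\le C$, the last
claim follows.
\end{Bew}

\begin{Lemma}\label{reg}
Let $\psi$ solve (\ref{spde}) with $f=f_\ell$ and deterministic $\psi_0$.
Almost surely, $\psi$ is bounded and continuous on $[s,T]\times S$ for every
$s>0$. If $\psi_0\in L^\infty$, then $\psi$ is a bounded solution. If $S=\T$
and $V_0$ is a primitive of $\psi_0$, then $u_s=\nabla\log P_se^{V_0}$ is
smooth, periodic and nonnegative, and $\|\psi_s-u_s\|_1\to0$ almost surely as
$s\to0$.
\end{Lemma}

\begin{Bew}
Since $f_\ell(u)\ge u^2$, we have $\psi\in L^2([0,T]\times S)$. Take $Y$ from
Lemma \ref{conv}, so that $Y_0=0$. Lemma \ref{hopf} applies pathwise to
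$v=\psi-Y$. In particular $\sup_{t\ge t_0}\|\psi_t\|_2<\infty$ for $t_0>0$,
and also for $t_0=0$ if $\psi_0$ is bounded. The second part of Lemma
\ref{conv} now gives the first two claims. The last one follows from Lemma
\ref{hopf}, because $V_0$ is nondecreasing and $\|Y_s\|_1\to0$ on $\T$.
\end{Bew}

\begin{thebibliography}{99}

\bibitem{Andjel}
E. D. Andjel. Invariant measures for the zero range process.
{\em Annals of Probability} 10 (1982), 525--547.

\bibitem{BEP}
M. T. Barlow, S. N. Evans, and E. A. Perkins. Collision local times and
measure-valued processes. {\em Canadian Journal of Mathematics} 43 (1991),
897--938.

\bibitem{BG}
L. Bertini, G. Giacomin. Stochastic Burgers and KPZ equations from particle
systems. {\em Communications in Mathematical Physics} 183 (1997), 571--607.

\bibitem{Blount}
D. Blount. Diffusion limits for a nonlinear density dependent space-time
population model. {\em Annals of Probability} 24 (1996), 639--659.

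\bibitem{BA}
G. Bonnet, R. J. Adler. The Burgers superprocess.
{\em Stochastic Processes and their Applications} 117 (2007), 143--164.

\bibitem{Dawson}
D. A. Dawson. Geostochastic calculus.
{\em Canadian Journal of Statistics} 6 (1978), 143--168.

\bibitem{EK}
S. N. Ethier, T. G. Kurtz.
{\em Markov Processes. Characterization and Convergence.} Wiley, 1986.

\bibitem{Gaertner}
J. G\"artner. Convergence towards Burgers' equation and propagation of chaos
for weakly asymmetric exclusion processes.
{\em Stochastic Processes and their Applications} 27 (1988), 233--260.

\bibitem{GD}
C. Gugg, J. Duan. A Markov jump process approximation of the stochastic
Burgers equation. {\em Stochastics and Dynamics} 4 (2004), 245--264.

\bibitem{Henry}
D. Henry. {\em Geometric Theory of Semilinear Parabolic Equations.}
Lecture Notes in Mathematics 840, Springer, 1981.

\bibitem{IL}
H. Ishii, P.-L. Lions. Viscosity solutions of fully nonlinear second-order
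elliptic partial differential equations.
{\em Journal of Differential Equations} 83 (1990), 26--78.

\bibitem{KS}
N. Konno, T. Shiga. Stochastic partial differential equations for some
measure-valued diffusions. {\em Probability Theory and Related Fields} 79
(1988), 201--225.

\bibitem{KR}
T. G. Kurtz, E. R. Rodrigues. Poisson representations of branching Markov and
measure-valued branching processes. {\em Annals of Probability} 39 (2011),
939--984.

\bibitem{LS}
P.-S. Li, Z. Sun. Pathwise nonuniqueness among nonnegative solutions to the
density SPDE of super-Brownian motion. {\em Preprint} (2026),
arXiv:2612.17220.

\bibitem{LXY}
P.-S. Li, J. Xiong, and X. Yang. Well-posedness and particle approximation for
a stochastic heat equation with density-dependent branching noise.
{\em Preprint} (2026), arXiv:2612.06210.

\bibitem{MW}
L. Mytnik, J. Weinberger. Weak existence and uniqueness for super-Brownian
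motion with irregular drift. {\em Preprint} (2025), arXiv:2509.10984.

\bibitem{Perkins}
E. A. Perkins. {\em Dawson--Watanabe Superprocesses and Measure-valued
Diffusions.} In Lecture Notes in Mathematics 1781, Springer, 2002.

\bibitem{Sznitman}
A.-S. Sznitman. A propagation of chaos result for Burgers' equation.
{\em Probability Theory and Related Fields} 71 (1986), 581--613.

\bibitem{Walsh}
J. B. Walsh. {\em An Introduction to Stochastic Partial Differential
Equations.} Lecture Notes in Mathematics 1180, Springer, 1986, 265--437.

\bibitem{Xiong}
J. Xiong. Super-Brownian motion as the unique strong solution to an SPDE.
{\em Annals of Probability} 41 (2013), 1030--1054.

\end{thebibliography}
\end{document}
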